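\documentclass[reprint,amsmath,amssymb,aps,prx]{revtex4-2}
\usepackage{physics}
\usepackage{hyperref}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Optimal Non-Unitary Control with the Complex Geometric Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lossy qubit carried around a closed loop acquires a complex geometric phase, whose imaginary part was recently used to realize a non-unitary gate. The postselection probability of that gate vanishes as the loops become adiabatic, and its action depends at first order on the loss rate. In this work, we find the optimal geometric gates for the same model, a qubit with a fixed loss rate $\Gamma$ and a Hermitian drive. A gate with singular-value ratio $\kappa>1$ can be realized exactly in a time $T$, and made insensitive to its duration to any order, if and only if $\Gamma T>\ln\kappa$. Its eigenphases are then purely geometric, and its success probability can approach the largest value that quantum mechanics allows. We also construct gates that are insensitive, to order $n$, to the loss rate, the detuning and the drive amplitude. We prove that the shortest have $\Gamma T=cn+O(\ln n)$, with an explicit constant $c\approx4.836$ that no Hermitian control can improve. These results determine the postselection cost of robust non-unitary control of a qubit.
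\end{abstract}

\maketitle

\section{Introduction}

A geometric phase records the path that a quantum state has followed and ignores how long the journey took~\cite{Berry,AA}. This makes it attractive for quantum gates, which then tolerate errors in timing. When the Hamiltonian is non-Hermitian (NH), the geometric phase is complex~\cite{GW} and its imaginary part rescales amplitudes. It can therefore generate non-unitary operations, such as filters and steps of imaginary-time evolution~\cite{Motta}.

The complex Berry phase has been measured in classical oscillators~\cite{Singhal,Lane} and, by Barge \textit{et al.}~\cite{Barge}, in a dissipative transmon, where an echo of two adiabatic loops turned it into a non-unitary gate. Slow evolution is costly in this setting, because the state keeps decaying and adiabatic following fails for the more damped eigenstate~\cite{NR}. Shortcuts to adiabaticity have been demonstrated in a NH qubit~\cite{Erdamar}, and nonadiabatic holonomic schemes have been designed for NH three-level systems, with unitary gates as their targets~\cite{Li,Zhang}. The least loss needed for a non-unitary operation or trajectory has been studied for exactly known parameters~\cite{Uzdin,Hornedal,Mastiukova}. For unitary gates, unknown parameters are handled by composite pulses and quantum signal processing~\cite{Wimperis,LK,LYC,Haah}. The latter has been extended to non-unitary signals~\cite{Rossi,Bastidas}, but we know of no result that gives the postselection cost of a robust non-unitary gate.

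In this work, we determine that cost for the model of Ref.~\cite{Barge}. We first show that any gate produced by the Berry phase can be realized exactly, with purely geometric eigenphases and with no dependence on duration to any chosen order, at a success probability arbitrarily close to the quantum limit. We then remove the dependence on all parameters of the Hamiltonian, including the loss rate itself. This stronger robustness has an unavoidable price, for which we prove matching upper and lower bounds. All results are analytical.

The paper proceeds as follows. Section~\ref{sec:model} defines the model and bounds the success probability of the adiabatic gate. Section~\ref{sec:limit} constructs geometric gates at the postselection limit. Section~\ref{sec:loss} treats gates that are insensitive to the loss rate, and Sec.~\ref{sec:outlook} discusses open directions. The Appendices complete the proofs.

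\section{Model}\label{sec:model}

We consider the no-jump evolution of a driven qubit with one lossy level,
\begin{equation}
H(t)=\begin{pmatrix}\Delta-i\Gamma & Je^{i\phi}\\ Je^{-i\phi}&0\end{pmatrix}.
\label{eq:H}
\end{equation}
The controls $J$, $\phi$ and $\Delta$ may depend on time, while $\Gamma>0$ is fixed. As in the ideal model of Ref.~\cite{Barge}, we leave out residual relaxation within the qubit. The traceless part of $H$ is $\tilde H=h(t)-i\Gamma\sigma_z/2$, with $h$ Hermitian. We call a drive \emph{resonant} if $\Delta=0$. Our lower bounds allow any $h(t)$, including instantaneous rotations, while our constructions end in smooth resonant drives.

Static errors are described by two numbers. The control is scaled by $\lambda$. A true loss rate $\Gamma'$ and a detuning error $\xi$ combine into $z=(\Gamma'+i\xi)/\Gamma$. Up to a scalar factor, the propagator is
\begin{equation}
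V(\lambda,z)=\mathcal T\exp\int_0^T\!\Big[-i\lambda h(t)-\frac{z\Gamma}{2}\sigma_z\Big]dt,
\label{eq:V}
\end{equation}
which has unit determinant. Stretching the whole protocol in time by a factor $\lambda$ gives $V(\lambda,\lambda)$.

Any target gate $G$ with $\det G=1$ can be written as
\begin{equation}
G=A\,e^{-\mu\sigma_z}B,\qquad \kappa\equiv e^{2\mu},
\label{eq:svd}
\end{equation}
with $A,B\in SU(2)$. We assume that $G$ is not unitary, so that $\mu>0$. If $V(1,1)=G$, a normalized input $\psi$ survives postselection with probability $p\,\|G\psi\|^2/\|G\|^2$, where
\begin{equation}
p=\kappa\,e^{-\Gamma T}.
\label{eq:p}
\end{equation}
No physical operation proportional to $G$ can have $p>1$, so $\Gamma T\geq\ln\kappa$~\cite{Uzdin}. We call $p=1$ the postselection limit.

We distinguish three kinds of robustness of order $n\geq1$. A protocol is \emph{timing stationary} if
\begin{equation}
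V(\lambda,\lambda)=G+O\big((\lambda-1)^{n+1}\big),
\label{eq:timing}
\end{equation}
and \emph{loss stationary} if
\begin{equation}
V(1,z)=G+O\big((z-1)^{n+1}\big).
\label{eq:loss}
\end{equation}
Since $V$ is analytic in $z$, insensitivity to the loss rate implies insensitivity to the detuning. A protocol is \emph{fully stationary} if the Taylor polynomial of $V(\lambda,z)$ of degree $n$ at $(1,1)$ is the constant $G$. This implies both Eqs.~(\ref{eq:timing}) and (\ref{eq:loss}).

The gate of Ref.~\cite{Barge} sweeps $\phi$ around a circle at fixed $J$ and $\Delta$. With $\varepsilon=\Delta-i\Gamma$ and $\delta=\sqrt{\varepsilon^2+4J^2}$, the Berry phase of one loop is $\theta=\pi(1-\varepsilon/\delta)$. Two opposite loops, each followed by an eigenstate swap, give a gate with eigenvalues $e^{\pm2i\theta}$. This gate is not loss stationary, because $\partial\theta/\partial\varepsilon=-4\pi J^2/\delta^3\neq0$.

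It is also far from the postselection limit. Define $\alpha=\alpha_r+i\alpha_i$ by $\cos\alpha=\varepsilon/\delta$ and $\sin\alpha=2J/\delta$. The imaginary part of $\cos\alpha\,(\sin\alpha)^*$ gives $\sinh\alpha_i\cosh\alpha_i=2J\Gamma/|\delta|^2$. Since $|\mathrm{Im}\cos\alpha|=|\sin\alpha_r\sinh\alpha_i|$, we find
\begin{equation}
|\theta^{\rm(im)}|\leq\frac{2\pi J\Gamma}{|\delta|^2}\leq\frac{a\,\Gamma T}{2},
\end{equation}
where $T$ is the duration of both loops and $a=\max_t J|\dot\phi|/|\delta|^2$ is the adiabaticity parameter. Even with ideal adiabatic following, the amplified eigenstate therefore survives with probability
\begin{equation}
e^{4|\theta^{\rm(im)}|-\Gamma T}\leq\exp\!\big[-2|\theta^{\rm(im)}|\,(a^{-1}-2)\big].
\label{eq:adiabatic}
\end{equation}
For a gate of fixed strength, this is exponentially small in $1/a$.

\section{Geometric Gates at the Postselection Limit}\label{sec:limit}

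\subsection{Stationary gates have purely geometric phases}

Let $G$ have right and left eigenvectors $\ket{R_\pm}$ and $\bra{L_\pm}$, with $\braket{L_\pm}{R_\pm}=1$ and eigenvalues $e^{i\Theta_\pm}$. Let $V_t$ be the propagator of $\tilde H$ up to time $t$. The states $V_t\ket{R_\pm}$ and $\bra{L_\pm}V_t^{-1}$ trace closed loops of rays. Their dynamical phase is $-\bra{L_\pm}K\ket{R_\pm}$, where
\begin{equation}
K=\int_0^TV_t^{-1}\tilde H(t)V_t\,dt .
\end{equation}
Differentiating Eq.~(\ref{eq:V}) gives $\partial_\lambda V(\lambda,\lambda)=-iGK$ at $\lambda=1$. A timing-stationary protocol therefore has $K=0$, and both dynamical phases vanish.

Now rescale the two evolving states by reciprocal factors to obtain periodic vectors $\ket*{\tilde R_\pm(t)}$ and $\bra*{\tilde L_\pm(t)}$. The Schr\"odinger equation then gives
\begin{equation}
\Theta_\pm=\oint i\bra*{\tilde L_\pm}d\ket*{\tilde R_\pm}\pmod{2\pi}.
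\label{eq:geo}
\end{equation}
This is the complex Berry connection, integrated along the loop that the state actually follows. It is the nonadiabatic geometric phase of Refs.~\cite{AA,GW}, and the loop need not consist of instantaneous eigenstates. Its imaginary part can be read from the ratio of the two survival probabilities, and its real part from their interference, with no adiabatic approximation.

\subsection{Reaching the postselection limit}

\textbf{Result 1.} \textit{For every non-unitary $G$ and every $n\geq1$, a timing-stationary protocol of order $n$ and duration $T$ exists if and only if $\Gamma T>\ln\kappa$. It can be chosen to be a smooth resonant drive. Hence every success probability $p<1$ is attainable.}

For necessity, note that $\|V(\lambda,\lambda)\|\leq e^{\lambda\Gamma T/2}$, while stationarity requires $\|V(\lambda,\lambda)\|=e^\mu+O((\lambda-1)^2)$. If $\Gamma T\leq2\mu$, these conflict for $\lambda$ slightly below $1$.

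For sufficiency, choose $\ell$ with $\mu<\ell<\Gamma T/2$. The protocol is built in three steps.

\textit{1)~Two waits with an adaptive rotation}: an undriven wait of nominal length $\ell/\Gamma$ gives $E=e^{-\lambda\ell\sigma_z/2}$. With $R_y(\beta)=e^{-i\beta\sigma_y/2}$, direct multiplication yields
\begin{align}
E\,R_y(\beta)\,E={}&\cos\tfrac\beta2\,(\cosh\lambda\ell-\sigma_z\sinh\lambda\ell)\nonumber\\
&-i\sigma_y\sin\tfrac\beta2,\\
R_y(\chi)e^{-\mu\sigma_z}R_y(\chi)={}&\cosh\mu\,(\cos\chi-i\sigma_y\sin\chi)\nonumber\\
&-\sigma_z\sinh\mu .
\end{align}
The two expressions are equal when
\begin{equation}
\cos\frac{\beta(\lambda)}2=\frac{\sinh\mu}{\sinh\lambda\ell},\qquad
\tan\chi(\lambda)=\frac{\tan[\beta(\lambda)/2]}{\cosh\lambda\ell},
\label{eq:angles}
\end{equation}
with $0<\beta<\pi$ and $0<\chi<\pi/2$. Both angles are analytic for $\lambda\ell>\mu$, and for every such $\lambda$,
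\begin{equation}
G=\big[AR_y(-\chi)\big]\,E\,R_y(\beta)\,E\,\big[R_y(-\chi)B\big].
\label{eq:identity}
\end{equation}
If the waits run long, a larger central rotation undoes the extra filtering.

\textit{2)~Composite pulses}: the three rotations in Eq.~(\ref{eq:identity}) must depend on the unknown $\lambda$. This is possible because the stretch also multiplies every pulse area. By Lemma~1 of App.~\ref{app:pulses}, each rotation is reproduced to order $n$ by a fixed, finite sequence of instantaneous resonant pulses.

\textit{3)~Smooth drive}: the waits take a total time $2\ell/\Gamma<T$. By Lemma~2 of App.~\ref{app:pulses}, the sequence can be replaced by a smooth resonant drive of duration $T$ with exactly the same Taylor polynomial. This proves Result~1.

The speed need not be uniform. Given any partition of $[0,T]$ into finitely many segments, we can split $\mu$ in proportion to their lengths and apply Result~1 to each segment. The gate is then stationary under an independent stretch of every segment, with the same $p$.

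\subsection{A first-order sequence}

For $n=1$ the central rotation can be a single pulse of area $\beta+2\pi m$, where $m$ is the number of extra turns. Its overall sign is absorbed in $A$. Its angle grows with $\lambda$ at the rate $\beta+2\pi m$, which must equal $\beta'(1)$. Equation~(\ref{eq:angles}) turns this into
\begin{equation}
(\beta+2\pi m)\tan\frac\beta2=2\ell\coth\ell,\qquad\cos\frac\beta2=\frac{\sinh\mu}{\sinh\ell}.
\label{eq:first}
\end{equation}
The success probability is $p=e^{-2(\ell-\mu)}$. For large $m$, $1-p\simeq\mu^2\coth\mu/(\pi m)^2$.

The stronger gate of Ref.~\cite{Barge} has $|\theta^{\rm(im)}|=0.17$, or $\kappa\approx2$, at $\Gamma=0.426\,\mu{\rm s}^{-1}$. It uses two loops of at least $1.8\,\mu$s each, so Eq.~(\ref{eq:p}) gives $p\lesssim0.43$. For $\kappa=2$ and $m=1$, Eq.~(\ref{eq:first}) gives $\beta\approx0.589$ and $\ell\approx0.362$. The same gate is then exact, with $T\approx1.70\,\mu$s and $p\approx0.97$. Both estimates neglect the duration of the pulses.

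\section{Non-Unitary Control Independent of the Loss Rate}\label{sec:loss}

\subsection{Minimal duration}

Result~1 uses the drive as a clock. A change in the loss rate leaves no trace in the pulse areas, so it can only be cancelled by the lossy evolution itself. Let $T_n(\kappa)$ be the infimum of the durations of all loss-stationary protocols of order $n$.

The answer involves one function. For $s>0$, set $q=\max(1,3/s)$ and $\zeta=\sqrt{y^2+q^2-1}$, and define
\begin{align}
\Psi_s(y)&=s\zeta-3\artanh(\zeta/q)+\artanh y,\nonumber\\
\Phi(s)&=\max_{-1<y<1}\Psi_s(y).
\label{eq:Phi}
\end{align}
Appendix~\ref{app:lower} evaluates $\Phi$ and shows that it increases from $-\infty$ to $\infty$.

\textbf{Result 2.} \textit{Fix $\kappa_0>1$ and $\rho>0$. As $n\to\infty$, uniformly for $\kappa_0\leq\kappa\leq e^{\rho n}$,}
\begin{equation}
\Gamma T_n(\kappa)=2n\,\Phi^{-1}\!\Big(\frac{\ln\kappa}{2n}\Big)+O(\ln n).
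\label{eq:main}
\end{equation}
\textit{The same asymptotic duration is attained by smooth resonant drives that are fully stationary. For a fixed gate,}
\begin{equation}
\Gamma T_n=cn+O(\ln n),\qquad c=18u\sqrt{\frac{1-u^2}{9u^2-1}}\approx4.836,
\label{eq:c}
\end{equation}
\textit{where $u\approx0.7043$ is the root in $(1/\sqrt3,1)$ of}
\begin{equation}
3\artanh u-3u=\artanh\frac1{3u}.
\label{eq:u}
\end{equation}

By Eq.~(\ref{eq:p}), each further order asymptotically divides the best success probability by $e^c\approx126$. The lower bound covers every Hermitian control, including adiabatic loops, echoes and shortcuts to adiabaticity. The optimal gates are fully stationary, so their eigenphases obey Eq.~(\ref{eq:geo}). To order $n$, they are set by the programmed waveform alone.

\subsection{Reduction to a scalar function}

We write $N=n+1$ and $\tau=\Gamma T/2$, and let $V(z)$ stand for $A^{-1}V(1,z)B^{-1}$, so that the target is $e^{-\mu\sigma_z}$. For imaginary $z$ the evolution is unitary. Analytic continuation then gives
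\begin{equation}
V=\begin{pmatrix}P&Q\\-Q^\#&P^\#\end{pmatrix},\qquad P^\#(z)\equiv P(-z^*)^* .
\label{eq:PQ}
\end{equation}
The central object is the overlap with the target,
\begin{equation}
F=\tfrac12\tr(e^{\mu\sigma_z}V)=\tfrac12\big(e^\mu P+e^{-\mu}P^\#\big).
\label{eq:F}
\end{equation}
Let $D=e^{\mu\sigma_z}V-1$ be the gate error. Because $\det(1+D)=1$, we have
\begin{equation}
F-1=\tfrac12\tr D=-\tfrac12\det D .
\label{eq:det}
\end{equation}
We also have $F^\#=\tfrac12\tr(e^{-\mu\sigma_z}V)$, and $|P|\leq1$ on the imaginary axis. A loss-stationary protocol therefore satisfies
\begin{subequations}\label{eq:cond}
\begin{align}
&F(z)=1+O\big((z-1)^{2N}\big),\label{eq:condA}\\
&F(z)=\cosh2\mu+O\big((z+1)^N\big),\label{eq:condB}\\
&\frac{(\mathrm{Re}\,F)^2}{\cosh^2\mu}+\frac{(\mathrm{Im}\,F)^2}{\sinh^2\mu}\leq1\quad\text{for imaginary }z.\label{eq:condC}
\end{align}
\end{subequations}
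These conditions are convex in $F$, although the control problem is not convex in $h$. They are also sufficient: App.~\ref{app:synthesis} turns any solution that is a finite sum of equally spaced exponentials into a pulse sequence.

The overlap must thus pass from one flat value at the physical point $z=1$ to a different flat value at the mirror point $z=-1$, while staying bounded on the imaginary axis. This takes time. In App.~\ref{app:lower} we prove that every loss-stationary protocol of order $n\geq1$ obeys
\begin{equation}
\sinh\mu\tanh\mu\leq\tau\,e^{n\Phi(\tau/n)} .
\label{eq:lower}
\end{equation}
In App.~\ref{app:upper} we construct a solution from a Bessel function that saturates this bound up to a power of $n$. Together these prove Result~2.

\subsection{Finite windows of loss and detuning}

The constant $c$ also governs robustness over a finite range. Let $T(\mathcal E)$ be the infimum of the durations for which $\|V(1,z)-G\|\leq\mathcal E$ throughout the disc $|z-1|\leq r$.

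\textbf{Result 3.} \textit{For fixed $\kappa>1$ and $0<r\leq0.1$, as $\mathcal E\to0$,}
\begin{equation}
\frac{c-o(1)}{\ln(9/r)}\leq\frac{\Gamma T(\mathcal E)}{\ln(1/\mathcal E)}\leq\frac{c+o(1)}{\ln[1/(8r)]}.
\label{eq:window}
\end{equation}

The proof is in App.~\ref{app:window}. The best success probability lies between two powers of the error, and both exponents are asymptotic to $c/\ln(1/r)$ for narrow windows. In contrast, the first-order dependence of the adiabatic gate on $z$ cannot be reduced by running it more slowly.

\section{Outlook}\label{sec:outlook}

The two kinds of robustness that one might expect of a geometric non-unitary gate have very different prices. Independence of the duration can be had at an arbitrarily small loss of success probability. Independence of the loss rate costs a fixed factor per order. Several questions remain.

First, our drives are smooth, but their amplitudes are not bounded uniformly in $n$ or as $p\to1$. A fixed amplitude limit leaves the lower bounds intact. Finding the optimal drive under that limit would show how closely a transmon can approach them.

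Second, the remainder in Eq.~(\ref{eq:main}) matters at the low orders that an experiment would use. For equal waits, Eqs.~(\ref{eq:cond}) form a finite convex problem, which is a natural starting point for finding the best short sequences.

Third, we have treated errors that are static during a gate or during each segment of it. Relaxation within the qubit and rapid fluctuations of the loss are not corrected. The shorter duration allowed by Result~1 reduces the exposure to them, while the long sequences of Result~2 increase it.

Finally, Eq.~(\ref{eq:det}) is special to two levels. The corresponding cost for multilevel filters, as needed for imaginary-time evolution, is open.

\appendix

\section{Composite pulses and smooth drives}\label{app:pulses}

This Appendix justifies the use of $\lambda$-dependent, instantaneous rotations. We set $\Gamma=1$ and $N=n+1$.

Let $\mathcal A$ be the algebra of complex polynomials in $\lambda-1$ and $z-1$, with terms of total degree $N$ or more discarded. The Taylor polynomial of $V$ is an element of $\mathcal G=SL(2,\mathcal A)$, a connected Lie group of finite real dimension $d_{\mathcal G}$. Resonant pulses and waits are generated by
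\begin{equation}
X=-\tfrac i2\lambda\sigma_x,\qquad Y=-\tfrac i2\lambda\sigma_y,\qquad Z=-\tfrac12z\sigma_z .
\end{equation}

\textbf{Lemma 1.} \textit{For any smooth $SU(2)$-valued function $R(\lambda)$, some finite product of pulses $e^{\vartheta X}$ and $e^{\vartheta Y}$ equals $R(\lambda)+O((\lambda-1)^N)$.}

We follow the argument of Ref.~\cite{LK}. Nested commutators of $X$ and $Y$ span $i\lambda^{2j+1}\sigma_{x,y}$ and $i\lambda^{2j+2}\sigma_z$ for $j\geq0$. Near $\lambda=1$, the variable $\lambda^2-1$ is a local coordinate and $\lambda$ is nonzero. Every real polynomial therefore agrees modulo $(\lambda-1)^N$ with an odd polynomial, and also with an even polynomial without constant term. Hence $X$ and $Y$ generate the Lie algebra of the connected group of $SU(2)$-valued Taylor polynomials in $\lambda$. By the Chow--Rashevskii theorem, their one-parameter subgroups generate that group. \hfill$\square$

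\textbf{Lemma 2.} \textit{Consider a finite sequence of such pulses and of waits, with total waiting time $T_0$. For every $T>T_0$, some smooth resonant drive of duration $T$ gives the same element $g\in\mathcal G$.}

We first show that $X$, $Y$ and $Z$ generate the Lie algebra of $\mathcal G$. Write $Z=v\,(i\sigma_z/2)$ with $v=iz$. By the proof of Lemma~1, commutators give $i\sigma_j$ times any real polynomial in $\lambda$ and $v$. Real polynomials in $v$ have arbitrary complex Taylor coefficients at $v=i$. To see this, interpolate the desired data at $v=i$ and their conjugates at $v=-i$, and take the real parts of the coefficients. The generated algebra is therefore $\mathfrak{su}(2)\otimes_{\mathbb R}\mathcal A=\mathfrak{sl}(2,\mathcal A)$.

Lemma~1 provides a pulse sequence $\Sigma$ equal to the constant $-i\sigma_x$ in $\mathcal G$. Then $e^{-tZ}=\Sigma e^{tZ}\Sigma^{-1}$, so a wait can be inverted by a sequence of the same duration.

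We now use Krener's theorem~\cite{Krener}. Because $X$, $Y$ and $Z$ generate the Lie algebra, for every $\eta>0$ there is a product
\begin{equation}
W(\mathbf t)=\prod_{j=1}^{d_{\mathcal G}}e^{t_jX_j},\qquad X_j\in\{X,Y,Z\},
\end{equation}
that is a local diffeomorphism at some point $\mathbf t_*$ with all coordinates in $(0,\eta)$. The map $\Xi(\mathbf t)=W(\mathbf t_*)^{-1}W(\mathbf t)$ sends a small closed ball around $\mathbf t_*$ homeomorphically onto a neighborhood of the identity. It is realized with waiting time below $2d_{\mathcal G}\eta$, which we choose smaller than $(T-T_0)/2$.

Append $\Xi(\mathbf t)$ to the given sequence, followed by the idle block $e^{t'Z}\Sigma e^{t'Z}\Sigma^{-1}=1$. Replace each pulse by a smooth bump of width $b$ and the same area, during which the loss acts. Choose $t'>0$, continuously in $\mathbf t$ and $b$, so that the total duration is $T$. The number of pulses does not depend on $b$, so the resulting element $g_b(\mathbf t)$ converges to $\Xi(\mathbf t)g$ as $b\to0$, uniformly on the ball. For small $b$, the continuous map
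\begin{equation}
\mathbf t\mapsto\mathbf t_*+\mathbf t-\Xi^{-1}\big(g_b(\mathbf t)g^{-1}\big)
\end{equation}
therefore sends the ball into itself. (We take the ball small enough that $\Xi^{-1}$ is defined on a neighborhood of its image.) By Brouwer's theorem the map has a fixed point, and there $g_b(\mathbf t)=g$. \hfill$\square$

\section{From the overlap to a pulse sequence}\label{app:synthesis}

Here we show that Eqs.~(\ref{eq:cond}) are sufficient. The completion and the factorization are the standard steps of quantum signal processing~\cite{LYC,Haah}. The additional point is that the completion can be made flat at $z=\pm1$, where the evolution is not unitary.

\textbf{Lemma 3.} \textit{Let $F=\sum_{|j|\leq d}c_je^{j\ell z}$, with $\ell>0$ and $d\geq N$, satisfy Eqs.~(\ref{eq:cond}). Then $2d$ waits of length $\ell/\Gamma$, interleaved with fixed rotations, give $V=e^{-\mu\sigma_z}+O((z-1)^N)$.}

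Define
\begin{equation}
P=\frac{e^\mu F-e^{-\mu}F^\#}{\sinh2\mu},
\end{equation}
which inverts Eq.~(\ref{eq:F}). Condition~(\ref{eq:condC}) says that $|P|\leq1$ on the imaginary axis. Conditions~(\ref{eq:condA}) and (\ref{eq:condB}) give $P=e^{-\mu}(1+x_1)$ and $P^\#=e^\mu(1+x_2)$, with $x_1,x_2=O((z-1)^N)$. Moreover $x_1+x_2=2(F-1)$, so
\begin{equation}
1-PP^\#=-2(F-1)-x_1x_2=O\big((z-1)^{2N}\big).
\end{equation}
The left side is invariant under $\#$, so it vanishes to the same order at $z=-1$.

Regard all functions as Laurent polynomials in $w=e^{\ell z}$, and put $\omega=\cosh\ell z-\cosh\ell$. This has simple zeros at $w=e^{\pm\ell}$, and is real and nonzero on $|w|=1$. Thus $(1-PP^\#)/\omega^{2N}$ is a Laurent polynomial of degree at most $2(d-N)$, nonnegative on the unit circle. By the Fej\'er--Riesz theorem it equals $SS^\#$, where the exponents of $S$ lie in $[-(d-N),d-N]$. With $Q=\omega^NS$, the matrix in Eq.~(\ref{eq:PQ}) lies in $SU(2)$ for $|w|=1$ and equals $e^{-\mu\sigma_z}+O((z-1)^N)$.

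It remains to factor this matrix. Suppose that its exponents lie in $[-m,m]$, with $m>0$, and that its extreme coefficients are $C_{\pm m}$. Unitarity gives $C_{-m}^\dagger C_m=0$, and $\det V=1$ gives $\det C_{\pm m}=0$. Hence some rank-one orthogonal projector $\Pi$ satisfies $\Pi C_m=C_m$ and $\Pi C_{-m}=0$. Multiplying $V$ from the left by $w^{-1/2}\Pi+w^{1/2}(1-\Pi)$ reduces $m$ by $1/2$. After $2d$ steps a constant element of $SU(2)$ remains. Each factor removed is a rotated copy of the wait $e^{-z\ell\sigma_z/2}$. \hfill$\square$

By Lemma~1, each fixed rotation, including $A$ and $B$, can be made independent of $\lambda$ to order $n$. The sequence is then fully stationary. By Lemma~2, it becomes a smooth resonant drive for any $T$ with $\Gamma T>2d\ell$.

\section{Lower bound on the duration}\label{app:lower}

In this Appendix we prove Eq.~(\ref{eq:lower}) and evaluate $\Phi$. The method is a majorant of Bernstein--Walsh type, as used in weighted potential theory~\cite{ST}.

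The Hermitian control preserves norms, so evolution over a time $t$ has norm at most $e^{\Gamma t|\mathrm{Re}\,z|/2}$. Differentiating Eq.~(\ref{eq:V}) in $z$ then gives $\|V'(z)\|\leq\tau e^{\tau|\mathrm{Re}\,z|}$, and so
\begin{equation}
|F'(z)|\leq\tau\cosh\mu\;e^{\tau|\mathrm{Re}\,z|}.
\label{eq:growth}
\end{equation}

For any $q\geq1$, let $k=\sqrt{q^2-1}$ and let $\mathcal S=\{iy:|y|\geq k\}$ be two slits on the imaginary axis. Off the slits, the principal root $\zeta=\sqrt{z^2+k^2}$ is analytic, and
\begin{equation}
(\mathrm{Re}\,\zeta)^2=\tfrac12\big(|z^2+k^2|+\mathrm{Re}\,z^2+k^2\big)\geq(\mathrm{Re}\,z)^2 .
\label{eq:zeta}
\end{equation}
With $s=\tau/n$, define
\begin{equation}
\Omega(z)=\frac{e^{s\zeta}(1-z)^2(1+z)}{(q+\zeta)^3}.
\label{eq:Omega}
\end{equation}
On $\mathcal S$, $\zeta$ is imaginary and $|q+\zeta|^2=1+y^2$, so $|\Omega|=1$.

By Eqs.~(\ref{eq:condA}) and (\ref{eq:condB}), $F'$ has zeros of order at least $2n$ at $z=1$ and at least $n$ at $z=-1$. Thus $F'/\Omega^n$ is analytic off $\mathcal S$. It is bounded there by Eqs.~(\ref{eq:growth}) and (\ref{eq:zeta}), and its boundary values are at most $\tau\cosh\mu$ in modulus. The Phragm\'en--Lindel\"of form of the maximum principle gives
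\begin{equation}
|F'(z)|\leq\tau\cosh\mu\;|\Omega(z)|^n .
\label{eq:major}
\end{equation}
Choose $q=\max(1,3/s)$. For real $y\in(-1,1)$, the identity $1-y^2=(q-\zeta)(q+\zeta)$ gives $\ln\Omega(-y)=\Psi_s(y)$. Since $F(-1)-F(1)=2\sinh^2\mu$, integrating Eq.~(\ref{eq:major}) over $[-1,1]$ yields Eq.~(\ref{eq:lower}).

We next find the maximum in Eq.~(\ref{eq:Phi}). It lies at $y\geq0$, because $\zeta$ is even in $y$. For $s\leq3$,
\begin{equation}
\Psi_s'(y)=\frac{1-sy\zeta}{1-y^2}.
\end{equation}
The unique maximum is therefore at $y=1/(3u)$, where $u=\zeta/q$. Using $q^2(1-u^2)=1-y^2$, we obtain the parametric form
\begin{align}
s&=9u\sqrt{\frac{1-u^2}{9u^2-1}},\qquad\frac1{\sqrt3}\leq u<1,\nonumber\\
\Phi&=3u-3\artanh u+\artanh\frac1{3u}.
\label{eq:param}
\end{align}
For $s\geq3$, the maximum is at $y=\sqrt{1-2/s}$, and $\Phi=sy-2\artanh y$.

At fixed $y$ we have $\partial_q\Psi=(sq-3)/\zeta$, which vanishes at $q=3/s$. In both regimes, $\Phi'(s)$ therefore equals the value of $\zeta$ at the maximum, which is at least $1/\sqrt3$. Also $\Phi\to-\infty$ as $s\to0$. Hence $\Phi^{-1}$ is defined on the whole real line and is Lipschitz with constant $\sqrt3$. The zero $s_*$ of $\Phi$ is given by Eq.~(\ref{eq:u}), and $c=2s_*$.

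For $\kappa\geq\kappa_0$, we have $\ln(\sinh\mu\tanh\mu)\geq\mu-O(1)$. In the range of Result~2 we need only consider $\tau=O(n)$. Equation~(\ref{eq:lower}) then gives $\Phi(\tau/n)\geq\mu/n-O(n^{-1}\ln n)$. Applying $\Phi^{-1}$ proves the lower bound in Eq.~(\ref{eq:main}).

\section{A construction that attains the bound}\label{app:upper}

We now solve Eqs.~(\ref{eq:cond}) with the shortest possible asymptotic duration. Put $\tau=sN$, $\tau_1=\min(\tau,3N)$ and $\tau_2=\tau-\tau_1$. With $\mathcal J_m$ the Bessel function of the first kind, define
\begin{equation}
g(z)=e^{-\tau_2z}(1-z)^{2N-1}(1+z)^{N-1}\frac{\mathcal J_{3N}\big(\tau_1\sqrt{1-z^2}\big)}{(1-z^2)^{3N/2}} .
\label{eq:g}
\end{equation}
The last factor has the form of the Kaiser windows of filter design~\cite{Kaiser}. It is a power series in $1-z^2$, so $g$ is entire, of exponential type at most $\tau$.

We use three standard facts~\cite{DLMF}. For integer $m\geq1$ and real $x$, $|\mathcal J_m(x)|\leq1$. For $0<x\leq m$, $\mathcal J_m(x)>0$. Finally, Debye's formula
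\begin{equation}
\mathcal J_m\big(m\sqrt{1-u^2}\big)=\frac{e^{m(u-\artanh u)}}{\sqrt{2\pi mu}}\big[1+O(m^{-1})\big]
\label{eq:debye}
\end{equation}
holds uniformly for $u$ in compact subsets of $(0,1)$.

The first two facts give $|g(iy)|\leq1/(1+y^2)$ for real $y$, and $g>0$ on $(-1,1)$. Explicitly,
\begin{equation}
g(-y)=\frac{e^{\tau_2y+N\artanh y}}{1-y^2}\,\mathcal J_{3N}\big(\tau_1\sqrt{1-y^2}\big),
\label{eq:greal}
\end{equation}
from which $\int_0^1g\,dz\leq1/N$. Define
\begin{equation}
I=\int_{-1}^1g\,dz,\qquad f(z)=\frac1I\int_z^1g(z')\,dz' .
\end{equation}
Then $f=O((z-1)^{2N})$ and $f=1+O((z+1)^N)$. On the imaginary axis,
\begin{equation}
|f|\leq\frac{1/N+\pi/2}{I}<\frac{2.1}{I}.
\end{equation}

The function $F=1+2f\sinh^2\mu$ thus satisfies Eqs.~(\ref{eq:condA}) and (\ref{eq:condB}). The ellipse in Eq.~(\ref{eq:condC}) has a focus at $1$ and contains the disc of radius $\cosh\mu-1$ around it. Condition~(\ref{eq:condC}) therefore holds, with a strict margin, whenever
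\begin{equation}
I\geq6(\cosh\mu+1).
\label{eq:suff}
\end{equation}

To apply Lemma~3 we need a finite sum of exponentials. For a positive integer $M$, let $d=3NM$ and $\ell=\tau/d$. We use the Lewitan polynomials~\cite{Boas},
\begin{equation}
f_\ell(z)=\sum_{j\in\mathbb Z}f\Big(z+\frac{2\pi ij}{\ell}\Big)\bigg[\frac{2\sinh(\ell z/2)}{\ell z+2\pi ij}\bigg]^2 .
\end{equation}
On the imaginary axis the weights are nonnegative and sum to one, so $f_\ell$ obeys the same bound as $f$. The $j=0$ term is integrable along that axis and has type at most $\tau+\ell$. By the Paley--Wiener theorem and Poisson summation, $f_\ell$ therefore contains only the exponentials $e^{j\ell z}$ with $|j|\leq d$. Since $f$ is bounded on vertical strips, the terms with $j\neq0$ are $O(\ell^2/j^2)$ on compact sets. Hence $f_\ell\to f$ locally uniformly as $M\to\infty$, and so do its derivatives.

The $3N$ linear conditions at $z=\pm1$ are then violated by amounts that tend to zero. We restore them by adding a combination of the fixed exponentials $e^{jM\ell z}=e^{j\tau z/(3N)}$, with $0\leq j<3N$. This linear system is nonsingular, because a nonzero real combination of $3N$ distinct real exponentials has at most $3N-1$ real zeros, counted with multiplicity. The correction tends to zero uniformly on the imaginary axis, so Eq.~(\ref{eq:condC}) still holds for large $M$. By App.~\ref{app:synthesis}, Eq.~(\ref{eq:suff}) therefore guarantees a fully stationary smooth drive for every $T$ with $\Gamma T>2d\ell=2\tau$.

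It remains to estimate $I$. In Eq.~(\ref{eq:greal}) the argument of the Bessel function is $3N\sqrt{1-u^2}$, with $u=\zeta/q$. For $y>0$, Eq.~(\ref{eq:debye}) shows that the exponent of $g(-y)$ is exactly $N\Psi_s(y)$. For $s$ in a compact subset of $(0,\infty)$, the values of $y$ and $u$ at the maximum stay in a compact subset of $(0,1)$. Since $g$ is positive, we may keep only an interval of length $1/N$ around the maximum. This gives
\begin{equation}
I\geq C\,N^{-3/2}e^{N\Phi(s)}
\end{equation}
for large $N$, with $C>0$ uniform in $s$. Condition~(\ref{eq:suff}) is met when $N\Phi(s)=\mu+\frac32\ln N+\ln(12/C)$. Because $\Phi^{-1}$ is Lipschitz and $\mu/n$ is bounded, this corresponds to $\tau=n\Phi^{-1}(\mu/n)+O(\ln n)$. This is the upper bound in Eq.~(\ref{eq:main}). For fixed $\mu$, $\Phi^{-1}(\mu/n)=s_*+O(1/n)$, which gives Eq.~(\ref{eq:c}).

\section{Finite windows}\label{app:window}

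In this Appendix we prove Result~3. We use $s_*=c/2\approx2.418$, for which $q=3/s_*\approx1.241$ and $k\approx0.735$.

For the upper bound, take the protocol of Result~2, with $\tau=(s_*+o(1))n$. In the right half-plane, $e^{-\tau z}[V(1,z)-G]$ is bounded by $1+e^\mu$ and has a zero of order $n+1$ at $z=1$. The Schwarz lemma gives
\begin{equation}
\|V(1,z)-G\|\leq(1+e^\mu)\,e^{\tau\mathrm{Re}\,z}\Big|\frac{z-1}{z+1}\Big|^{n+1}.
\end{equation}
On the window, $\mathrm{Re}\,z\leq1.1$ and $|z+1|\geq1.9$. Since $e^{1.1s_*}/1.9<7.6$, the error is below $(8r)^n$ for large $n$. Choosing the least $n$ with $(8r)^n\leq\mathcal E$ proves the upper bound.

For the lower bound, suppose that the error is at most $\mathcal E$ on the window. Equation~(\ref{eq:det}) gives $|F-1|\leq e^{2\mu}\mathcal E^2/2$ for $|z-1|\leq r$. The expression for $F^\#$ gives $|F-\cosh2\mu|\leq e^\mu\mathcal E$ for $|z+1|\leq r$. By Cauchy's estimate,
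\begin{equation}
|F'|\leq\begin{cases}e^{2\mu}\mathcal E^2/r,&|z-1|=r/2,\\[2pt] 2e^\mu\mathcal E/r,&|z+1|=r/2.\end{cases}
\end{equation}

Let $n=\lfloor\ln(1/\mathcal E)/\ln(9/r)\rfloor$, so that $\mathcal E\leq(r/9)^n$. We may assume that $s=\tau/n\leq s_*$, since otherwise there is nothing to prove. Take $\Omega$ from Eq.~(\ref{eq:Omega}), with this $s$ and with $q=3/s_*$. On both circles $|z|\leq1.05$, so $|q+\zeta|^3<16.1$. It follows that $|\Omega|\geq(r/9)^2$ on the first circle and $|\Omega|\geq r/9$ on the second.

The maximum principle, applied outside the slits and the two circles, now gives $|F'|\leq C_1|\Omega|^n$, with $C_1=\max(\tau\cosh\mu,\,2e^{2\mu}/r)$. On the real segment,
\begin{equation}
\ln\Omega(-y)=\Psi_{s_*}(y)-(s_*-s)\zeta\leq-(s_*-s)k .
\end{equation}
Integrating $F'$ between the two circles yields
\begin{equation}
2\sinh^2\mu-O(\mathcal E)\leq2C_1e^{-k(s_*n-\tau)} .
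\end{equation}
Thus $\tau\geq s_*n-O(\ln n)$, which is the lower bound in Eq.~(\ref{eq:window}).

\end{document}
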